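\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{central}[theorem]{Central Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{disc}[theorem]{Discussion}
\newtheorem{prob}{Problem}
\newtheorem*{theorem-x}{Theorem}
\newtheorem*{theorem-m}{Main Theorem}

\newcommand{\xp}{\mathfrak{p}}
\newcommand{\xt}{\mathfrak{t}}
\newcommand{\xb}{\mathfrak{b}}
\newcommand{\xd}{\mathfrak{d}}
\newcommand{\xc}{\mathfrak{c}}
\newcommand{\lr}{\mathfrak{lr}}
\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
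\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\begin{document}

\title{Asymmetric cuts and Rothberger's problem on linear refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E17, 03E35; Secondary 03E50}

\begin{abstract}
We solve the problem, going back to Rothberger's 1948 paper, of whether $\xp<\xb$ implies that every centered family of size $\xp$ can be refined to a tower. We turn it into a question about asymmetric cuts, similar to those in Malliaris and Shelah's proof of $\xp=\xt$. We show that such a cut can appear exactly at $\xp$, for any regular value $\xp\geq\aleph_2$, so that the answer is consistently negative. When $\xp=\aleph_2$, Martin's axiom for $\aleph_1$ dense sets gives a positive answer.
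\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper settles the question from which the problem of $\xp=\xt$ arose: when can a centered family of sets of integers be replaced by a chain below it? We start with the definitions. As usual, $A\subseteq^*B$ means that $A\setminus B$ is finite, and $\xb$, $\xd$ are the least sizes of an unbounded and of a dominating family in ${}^\omega\omega$; see \cite{blass}.

\begin{defn}\label{d:intro}
Let $\FF$ be a family of infinite subsets of $\omega$.
\begin{itemize}
\item $\FF$ is \emph{centered} if its finite subfamilies have infinite intersections.
\item A \emph{pseudo-intersection} of $\FF$ is an infinite $Z$ with $Z\subseteq^*A$ for all $A\in\FF$.
\item A \emph{linear refinement} of $\FF$ is a $\subseteq^*$-chain of infinite sets such that every $A\in\FF$ almost includes a member of the chain.
\end{itemize}
Then $\xp$ is the least size of a centered family with no pseudo-intersection, $\xt$ is the least length of a $\subseteq^*$-decreasing sequence of infinite sets with no pseudo-intersection, and $\lr$ is the least size of a centered family with no linear refinement.
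\end{defn}

A linear refinement can always be taken well ordered by $\supseteq^*$, that is, a tower. In 1948 Rothberger \cite{roth} proved that if $\xb>\aleph_1$, then every centered family of size $\aleph_1$ has a linear refinement. He deduced that $\xp=\aleph_1$ implies $\xt=\aleph_1$. The corollary was extended to all values of $\xp$ by Malliaris and Shelah \cite{MS}, who proved $\xp=\xt$. Their argument gives a tower of length $\xp$, but not one refining a prescribed family, so it leaves the extension of the lemma itself open. We take the formulation from Hirschorn \cite[Question 1]{hirschorn}, who attributes the question to Rothberger.

\begin{prob}\label{p:1}
Suppose $\xp<\xb$. Does every centered family of size $\xp$ have a linear refinement? Equivalently, does $\xp<\xb$ imply $\xp<\lr$?
\end{prob}

The cardinal $\lr$ goes back to Tsaban \cite{tsaban}, who showed $\lr\leq\xd$. Machura, Shelah and Tsaban \cite{MST} proved that $\lr=\aleph_1$ implies $\xd=\aleph_1$, and that $\lr<\xd$ is consistent. To analyze the limit stages of Rothberger's induction, Hirschorn introduced a cardinal $\xd^*\leq\xd$, recalled in Definition \ref{d:lcf}. He records two further problems \cite[Questions 3--5]{hirschorn}, the second due to Tsaban.

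\begin{prob}\label{p:2}
Does $\xp<\xd$ imply $\xp<\lr$? Is $\xd^*=\xd$?
\end{prob}

\begin{prob}\label{p:3}
Is $\lr\leq\xd^*$?
\end{prob}

Problem \ref{p:3} has a short positive answer, Claim \ref{c:lr}. Our main result gives negative answers to Problems \ref{p:1} and \ref{p:2}.

\begin{theorem-x}[Theorem \ref{t:main}]
It is consistent with ZFC that $\aleph_2=\xp=\lr=\xd^*<\xb$.
\end{theorem-x}

By Rothberger's lemma, $\aleph_2$ is the least value at which this could happen. The reader should know that the preprint \cite{hirschorn} announces a positive answer to Problem \ref{p:1}, by way of the inequality $\xb\leq\xd^*$. Our theorem contradicts that inequality. We have not located the step at which its proof fails, and nothing below depends on it. We do prove that the announced answer is correct when $\xp=\aleph_2$ and $\MA$ holds.

We now describe the approach. We use terminology from \cite{MS}, which also replaces a problem about centered families by a problem about cuts. To a small cardinal $\mu$ one attaches its lower cofinality, the size of the other side of a cut whose first side has cofinality $\mu$. Upper bounds in trees, called treetops, are the means of passing between sets and linear orders. The central step of \cite{MS} excludes asymmetric cuts both of whose sides are smaller than $\xt$.

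In Section \ref{s:lcf} we define a lower cofinality function for sequences of sets, and show that $\lr=\xp$ precisely when some $\mu<\xp$ has lower cofinality $\xp$. So Problem \ref{p:1} concerns the first asymmetric cut which \cite{MS} does not exclude. In Section \ref{s:ma} we use treetops to rule out this cut for $\mu=\aleph_1$, assuming $\MA$ and $\xp<\xb$. This is related to Shelah's use of $\MA$ against cuts of type $(\aleph_1,\aleph_2)$ in \cite{Sh885}.

Sections \ref{s:prime}--\ref{s:main} produce the cut. It is easy to add one generically. The difficulty is to keep it while adding both dominating reals and pseudo-intersections, since the usual generic pseudo-intersection of one side destroys it. Our tool is a countably prime filter on a lattice of upward closed sets. It does for $\aleph_1$ a part of what a measure would do for a measurable cardinal, and it tells us how to modify each iterand.

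Several ingredients are borrowed. The generic chain is Hechler's \cite{hechler}, and the matrix iteration is that of Blass and Shelah \cite{BS}, as developed by Brendle and Fischer \cite{BF}. The rank analysis comes from Baumgartner and Dordal \cite{BD}. The prime filters were suggested by Shelah's ultrapowers of ccc posets \cite{Sh700}, and their treatment at limits by the ultrafilter limits of Goldstern, Mej\'{\i}a and Shelah \cite{GMS}. Definition \ref{d:suslin} is a variant of the Suslin towers of Borodulin-Nadzieja and Chodounsk\'y \cite{BC}.

\subsection{List of main theorems}

\begin{theorem-m}[Theorem \ref{t:main}]
Let $\aleph_2\leq\lambda<\theta$ be regular, with $\theta^{<\lambda}=\theta$. Some ccc poset forces $\xp=\xt=\lr=\xd^*=\lambda$ and $\xb=\xc=\theta$.
\end{theorem-m}

\begin{theorem-x}[Claim \ref{c:lr} and Conclusion \ref{c:equiv}]
In ZFC, $\lr\leq\xd^*$. Moreover, $\lr=\xp$ if and only if $\xd^*=\xp$.
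\end{theorem-x}

\begin{theorem-x}[Conclusion \ref{c:ma}]
If $\MA$ holds and $\xp=\aleph_2<\xb$, then every centered family of size $\xp$ has a linear refinement.
\end{theorem-x}

Section \ref{s:ma} is not needed for the later sections.

\section{Linear refinements and the lower cofinality}\label{s:lcf}

In this section we translate Problem \ref{p:1} into a question about cuts. ``Almost all'' means all but finitely many. Decreasing and increasing sequences of sets are meant with respect to $\subseteq^*$.

\begin{defn}\label{d:lcf}
Let $H$ be a family of infinite subsets of $\omega$. A set is \emph{$H$-thick} if it has infinite intersection with every member of $H$.
\begin{enumerate}
\item $\xd^*$ is the least size of an $H$ for which some filter base of fewer than $\xp$ many $H$-thick sets has no $H$-thick pseudo-intersection \cite{hirschorn}.
\item For regular $\mu<\xp$, the \emph{lower cofinality} $\lcf(\mu)$ is the least size of an $H$ for which some decreasing $\mu$-sequence of $H$-thick sets has no $H$-thick pseudo-intersection. It is $\infty$ if there is no such $H$.
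\end{enumerate}
\end{defn}

Here a filter base is a family of infinite sets which is downward directed under $\subseteq^*$. It is well known that $\lcf(\aleph_0)=\xd$; see \cite[\S 6]{blass}.

\begin{claim}\label{c:lr}
$\xp\leq\lr\leq\xd^*\leq\lcf(\mu)$ for every regular $\mu<\xp$.
\end{claim}

\begin{proof}
Only the middle inequality needs an argument. Let $\FF$ and $H$ witness $\xd^*$. On the countable set of nonempty finite subsets of $\omega$ consider
\[ U_{A,k}=\{s: s\subseteq A\setminus k\}\quad(A\in\FF,\ k<\omega),\qquad W_h=\{s:s\cap h\neq\emptyset\}\quad(h\in H). \]
These sets form a centered family, since $\FF$ is a filter base of thick sets. Suppose a chain $\CC$ refines it, and choose $T_{A,k}\in\CC$ with $T_{A,k}\subseteq^*U_{A,k}$.

If some member of $\CC$ is almost included in all the $T_{A,k}$, call it $Z$. Otherwise each member of $\CC$ almost includes some $T_{A,k}$, and we let $Z$ be a pseudo-intersection of these fewer than $\xp$ sets. In both cases $Z\subseteq^*U_{A,k}$ for all $A,k$, and $Z$ has infinite intersection with every member of $\CC$, hence with every $W_h$. Then $\bigcup Z$ is an $H$-thick pseudo-intersection of $\FF$, a contradiction.

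So $\lr\leq|\FF|+\aleph_0+|H|$. As $|\FF|+\aleph_0<\xp\leq\lr$, we get $\lr\leq|H|$.
\end{proof}

\begin{concl}\label{c:equiv}
The following are equivalent: $(1)$ $\lr=\xp$; $(2)$ $\xd^*=\xp$; $(3)$ $\lcf(\mu)=\xp$ for some regular $\mu<\xp$.
\end{concl}

\begin{proof}
Claim \ref{c:lr} gives $(3)\Rightarrow(2)\Rightarrow(1)$. The remaining implication is Rothberger's induction, as in \cite{hirschorn}. Suppose $(3)$ fails. Let $H=\{F_\alpha:\alpha<\xp\}$ be centered, without loss of generality closed under finite intersections. We choose a decreasing sequence of $H$-thick sets $T_\alpha\subseteq F_\alpha$. At stage $\alpha$ the earlier sets have an $H$-thick pseudo-intersection $T$; at a limit this is because $\lcf(\operatorname{cf}\alpha)>\xp$. Let $T_\alpha=T\cap F_\alpha$. The resulting chain refines $H$.
\end{proof}

The next claim is the instance of treetops which we need; compare \cite[\S 14]{MS}. It converts a decreasing sequence of sets into a sequence in a product of finite linear orders.

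\begin{claim}[Treetops]\label{c:tops}
Let $\mu<\xp$, let $\langle A_\xi:\xi<\mu\rangle$ be decreasing, let $\langle J_n:n<\omega\rangle$ partition $\omega$ into finite intervals, and let $X\subseteq\omega$ be infinite. There are an infinite $X'\subseteq X$ and $\subseteq$-chains $\CC_n$ of subsets of $J_n$, with $J_n\in\CC_n$, such that for every $\xi$ we have $A_\xi\cap J_n\in\CC_n$ for almost all $n\in X'$.
\end{claim}

\begin{proof}
Consider the pairs $(n,\CC)$ where $n\in X$ and $\CC$ is a chain of subsets of $J_n$ containing $J_n$. There are finitely many for each $n$. The sets $\{(n,\CC):A_\xi\cap J_n\in\CC\}$ form a centered family, since the traces of finitely many $A_\xi$ on $J_n$ form a chain when $n$ is large. Take a pseudo-intersection, and keep one pair for each $n$ which occurs in it.
\end{proof}

\section{Under $\MA$, $\lcf(\aleph_1)\geq\xb$}\label{s:ma}

Before constructing the cut, we show what can prevent it. Recall that $\MA$ implies $\xp>\aleph_1$.

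\begin{lemma}\label{l:closure}
Assume $\MA$. Let $\langle a_\xi:\xi<\omega_1\rangle$ be a sequence in ${}^\omega\omega$ such that $\xi<\eta$ implies $a_\xi(i)<a_\eta(i)$ for almost all $i$. There is an uncountable $S\subseteq\omega_1$ such that no point in the closure of $\{a_\xi:\xi\in S\}$ is a $\leq^*$-upper bound of the sequence.
\end{lemma}

\begin{proof}
Let $\Delta(\xi,\xi')$ be the first place where $a_\xi$ and $a_{\xi'}$ differ. A condition is a pair $(F,n)$, with $F\subseteq\omega_1$ finite and nonempty, such that for all $\xi\neq\xi'$ in $F$ and all $\eta\in F$,
\[ a_\eta(i)<\max\{a_\xi(i),a_{\xi'}(i)\}\quad\text{for some } i\in[\Delta(\xi,\xi'),n). \]
Let $(F',n')\leq(F,n)$ if $F'\supseteq F$, $n'\geq n$, and each $a_\eta$ with $\eta\in F'$ agrees below $n$ with some $a_\xi$, $\xi\in F$.

We check the ccc. Given uncountably many conditions, we may assume that they have the same $n$ and the same set $\{a_\xi\rstr n:\xi\in F\}$. We may also assume that the sets $F$ form a $\Delta$-system with root $R$, whose remainders $F\setminus R$ are nonempty and lie in increasing blocks above $R$. After discarding countably many conditions, for every $i$, each set $\{a_\xi(i):\xi\in F\setminus R\}$ which occurs does so uncountably often.

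Take $F_0$, a later $F_1$, and $i_1\geq n$ at which all values of $F_1\setminus R$ exceed all values of $F_0\setminus R$. Take a still later $F_2$ whose remainder has the same values at $i_1$ as that of $F_0$. Finally take $i_2>i_1$ at which all values of $F_2\setminus R$ exceed all values of $F_1$. Then $(F_1\cup F_2,i_2+1)$ is a common extension of $(F_1,n)$ and $(F_2,n)$. Indeed, if $\Delta(\xi,\xi')<n$, replace $\xi,\xi',\eta$ by the members of $F_1$ which agree with them below $n$. Otherwise we may assume $\xi\in F_1\setminus R$ and $\xi'\in F_2\setminus R$. Then $\Delta(\xi,\xi')\leq i_1$, and we use $i_1$ if $\eta\in F_2\setminus R$ and $i_2$ if $\eta\in F_1$.

By $\MA$ some filter contains uncountably many of the conditions $(\{\xi\},0)$. Let $S$ be the union of the first coordinates of its members. Suppose $y$ lies in the closure and is an upper bound. For some $k$, uncountably many $\xi\in S$ satisfy $a_\xi(i)\leq y(i)$ for all $i\geq k$. Two of them have $\Delta(\xi,\xi')\geq k$. Take $(F,n)$ in the filter with $\xi,\xi'\in F$. Then $y$ agrees below $n$ with some $a_\eta$, $\eta\in F$, contradicting the definition of a condition.
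\end{proof}

\begin{theorem}\label{t:ma}
If $\MA$ holds, then $\lcf(\aleph_1)\geq\xb$.
\end{theorem}

\begin{proof}
Let $|H|<\xb$ and let $\langle A_\xi:\xi<\omega_1\rangle$ be a decreasing sequence of $H$-thick sets. We may assume that $A_\xi\setminus A_\eta$ is infinite for $\xi<\eta$. For $h\in H$ choose a pseudo-intersection $C_h\subseteq h$ of the sequence. As $|H|+\aleph_1<\xb$, there is a partition into intervals $J_n$ such that each $C_h$ and each $A_\xi\setminus A_\eta$ meets almost all of them. Apply Claim \ref{c:tops}, and renumber the intervals with index in $X'$ by $\omega$.

Let $a_\xi(n)$ be the number of members of $\CC_n$ which include $A_\xi\cap J_n$, and let $E_\xi(n)$ be the smallest of them. Let $b_h(n)$ be the number of members of $\CC_n$ which meet $C_h$. Then:
\begin{itemize}
\item $E_\xi(n)=A_\xi\cap J_n$ for almost all $n$;
\item the $a_\xi$ increase as in Lemma \ref{l:closure}, and each $b_h$ is an upper bound for them;
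\item whenever $a_\xi(n)\leq b_h(n)$, the set $E_\xi(n)$ meets $C_h$.
\end{itemize}
Take $S$ from Lemma \ref{l:closure}. The closure $K$ of $\{a_\xi:\xi\in S\}$ is compact, and no $y\in K$ exceeds $b_h$ at all $n\geq m$. So there is $g_h(m)$ such that every $\xi\in S$ has $a_\xi(n)\leq b_h(n)$ for some $n\in[m,g_h(m))$. Let $g$ dominate all the $g_h$, and put
\[ w(\xi,m)=\bigcup\{E_\xi(n):m\leq n<g(m)\}. \]
For each $h$ and almost all $m$, all the sets $w(\xi,m)$ with $\xi\in S$ meet $C_h$.

Let $\Omega$ be the set of pairs $(m,w(\xi,m))$ with $\xi\in S$; there are finitely many for each $m$. The sets $\{(m,w)\in\Omega:w\subseteq A_\eta\}$, for $\eta<\omega_1$, form a centered family, since $S$ is cofinal. Take a pseudo-intersection and let $Z$ be the union of its second coordinates. Then $Z\subseteq^*A_\eta$ for all $\eta$, and $Z\cap C_h$ is infinite for all $h$.
\end{proof}

\begin{concl}\label{c:ma}
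If $\MA$ holds and $\xp=\aleph_2<\xb$, then $\xp<\lr$.
\end{concl}

\begin{proof}
Both $\lcf(\aleph_0)$ and $\lcf(\aleph_1)$ are at least $\xb$. Apply Conclusion \ref{c:equiv}.
\end{proof}

These hypotheses hold after the usual finite support iteration of length $\omega_3$, over a model of GCH, of Hechler forcing and ccc posets of size $\aleph_1$.

\section{The generic cut has a prime filter}\label{s:prime}

We now begin the construction. Fix a regular $\lambda\geq\aleph_2$.

\begin{conv}
Stronger conditions are smaller. The letters $M\subseteq N$ denote ccc extensions of the ground model $V$. For posets $Q\in M$ and $Q'\in N$, we write $Q\lessdot_MQ'$ if $Q$ is a suborder of $Q'$, incompatibility is preserved, and every maximal antichain of $Q$ lying in $M$ is maximal in $Q'$. If $G'$ is $Q'$-generic over $N$, then $G=G'\cap Q$ is $Q$-generic over $M$. For complete suborders within $V$ we write $\lessdot$.
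\end{conv}

\subsection{The generic cut}

Order $L=\omega_1\cup\{*_\alpha:\alpha<\lambda\}$ as follows: $\omega_1$ comes first, in its usual order, and $*_\alpha<*_\gamma$ when $\gamma<\alpha$. Let $L_\alpha=\omega_1\cup\{*_\gamma:\gamma<\alpha\}$.

\begin{defn}
A condition $p\in\TT_\alpha$ consists of a finite \emph{domain} $u^p\subseteq L_\alpha$, a \emph{height} $n^p<\omega$, and sets $a^p_z\subseteq n^p$ for $z\in u^p$. Let $q\leq p$ if $u^q\supseteq u^p$, $n^q\geq n^p$, $a^q_z\cap n^p=a^p_z$ for $z\in u^p$, and
\[ a^q_{z'}\setminus n^p\subseteq a^q_z\quad\text{whenever } z<z' \text{ are in } u^p. \]
\end{defn}

Suppose $n^p\leq n^q$, $v=u^p\cap u^q$ and $q\rstr v\leq p\rstr v$. Then $p$ and $q$ have a common extension $s$ of height $n^q$, which agrees with $q$ on $u^q$ and is given on $u^p\setminus v$ by
\begin{equation}\label{e:fill}
a^s_z=a^p_z\cup\bigcup\{a^q_{z'}\setminus n^p: z'\in v,\ z<z'\}.
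\end{equation}
It follows that $\TT_\alpha$ is ccc. It also follows that for $\gamma<\alpha$ and $p\in\TT_\alpha$, every extension of $p\rstr L_\gamma$ in $\TT_\gamma$ is compatible with $p$. In particular $\TT_\gamma\lessdot\TT_\alpha$.

Write $A_\xi$ and $B_\alpha$ for the generic sets at the coordinates $\xi$ and $*_\alpha$. By density the $A_\xi$ are strictly decreasing, the $B_\alpha$ are strictly increasing, and $B_\alpha\subseteq^*A_\xi$, all modulo finite sets. Let
\[ I=\{A\subseteq\omega: A \text{ differs finitely from some } A_\xi\}. \]
This set has size $\aleph_1$ and is closed under finite unions. From now on all our models contain $\langle A_\xi:\xi<\omega_1\rangle$.

\subsection{Prime filters}

\begin{disc}
\emph{Imagine that $\omega_1$ carried a countably complete ultrafilter. The set of those $n$ which lie in most $A_\xi$ would then almost include every pseudo-intersection of the $A_\xi$. There is no such ultrafilter. However, the argument measures only properties of a set which pass to its supersets, and for these a substitute exists.}
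\end{disc}

\begin{defn}\label{d:prime}
An \emph{upset} is a subset of $I$ which is upward closed in $I$ under true inclusion $\subseteq$. A \emph{prime filter over $M$} is a family $\HH\in N$ of upsets belonging to $M$ such that:
\begin{enumerate}
\item $I\in\HH$ and $\emptyset\notin\HH$;
\item $\HH$ is closed under finite intersections, and under passing to larger upsets in $M$;
\item if $\langle\KK_i:i<\omega\rangle\in M$ is a sequence of upsets with union in $\HH$, then some $\KK_i$ is in $\HH$.
\end{enumerate}
A set $S\subseteq I$ in $M$ is \emph{large} if its upward closure is in $\HH$, and \emph{small} otherwise.
\end{defn}

Thus the union of a countable sequence in $M$ of small sets is small. If $S$ and $T$ are large, then so is $\{A\cup A':A\in S,\ A'\in T\}$, whose upward closure is the intersection of the upward closures of $S$ and $T$. Two large sets may well be disjoint, and the next claim depends on this.

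\begin{claim}[Separation]\label{c:ulam}
Let $f,g\in M$ be functions with large domains $S,T$, and suppose every fibre of $f$ is small. There are large $S'\subseteq S$ and $T'\subseteq T$ in $M$ with $f[S']\cap g[T']=\emptyset$.
\end{claim}

\begin{proof}
The range of $f$ has size $\aleph_1$. Fix in $M$ an Ulam matrix $\langle U_{\eta,n}:\eta<\omega_1,\ n<\omega\rangle$ on it. So $\bigcup_nU_{\eta,n}$ is co-countable for each $\eta$, and for fixed $n$ the sets $U_{\eta,n}$ are pairwise disjoint. For each $\eta$ there is $n$ with $f^{-1}[U_{\eta,n}]$ large. Since $\omega_1$ is uncountable in $N$, two values of $\eta$ have the same $n$. This gives disjoint sets $U,U'\in M$ with large preimages under $f$. One of $T\setminus g^{-1}[U]$ and $T\setminus g^{-1}[U']$ is large, because their union is $T$.
\end{proof}

\begin{lemma}\label{l:start}
Let $M=V^{\TT_\alpha}$, $N=V^{\TT_{\alpha+1}}$ and $B=B_\alpha$. Let $\HH$ consist of the upsets in $M$ which include $I_B=\{A\in I:B\subseteq A\}$. Then $\HH$ is a prime filter over $M$.
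\end{lemma}

\begin{proof}
Only \ref{d:prime}(3) is in question. Write $*$ for $*_\alpha$. Let $\dot\KK_i$ be $\TT_\alpha$-names for upsets, and let $p\in\TT_{\alpha+1}$ force $I_B\subseteq\bigcup_i\dot\KK_i$. We may assume $*\in u^p$.

For each $\eta<\omega_1$ above $u^p\cap\omega_1$, add $\eta$ to the domain of $p$, with $a_\eta=a^p_*$. The resulting condition forces $B\subseteq A_\eta$. Extend it to $p_\eta$ forcing $A_\eta\in\dot\KK_{i(\eta)}$ for some $i(\eta)$. Then $p_\eta\rstr L_\alpha$ already forces this. Choose an uncountable $E\subseteq\omega_1$ such that, for $\eta\in E$:
\begin{itemize}
\item $i(\eta)=i$, the height of $p_\eta$ is $n$, and $a^{p_\eta}_\eta=a$, for fixed $i,n,a$;
\item the domains form a $\Delta$-system with root $u$, on which the $p_\eta$ agree;
\item $\eta$ lies above $u\cap\omega_1$.
\end{itemize}
Let $r$ be the common restriction of the $p_\eta$ to $u$, except that we put $a^r_*=a$. Since $\eta$ and $*$ occupy the same position relative to $u^p\setminus\{*\}$, we have $r\leq p$.

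We show that $r$ forces $I_B\subseteq\dot\KK_i$. It suffices, given $r'\leq r$, $\xi<\omega_1$ and $l<\omega$, to find an extension of $r'$ forcing $B\cup(A_\xi\setminus l)\in\dot\KK_i$. We may assume $\xi\in u^{r'}$ and $n'=n^{r'}\geq l$. Choose $\eta\in E$ above $\xi$ with $u^{p_\eta}\cap u^{r'}=u$. Let $s$ be the common extension of $p_\eta\rstr L_\alpha$ and $r'$ given by \eqref{e:fill}.

Now $s$ forces $A_\eta\cap n=a=B\cap n$. Every member of $u\setminus\{*\}$ above $\eta$ is also above $*$, so by \eqref{e:fill} and $r'\leq r$ it forces $A_\eta\cap[n,n')\subseteq B$. Finally it forces $A_\eta\setminus n'\subseteq A_\xi$. So $s$ forces $A_\eta\subseteq B\cup(A_\xi\setminus l)$, and it forces $A_\eta\in\dot\KK_i$. As $\dot\KK_i$ names an upset, we are done.
\end{proof}

The following observation is the reason for the definition.

\begin{claim}\label{c:capture}
Let $M,B,\HH$ be as in Lemma \ref{l:start}. Suppose $\HH'$ is a prime filter over some $M'\supseteq M$, and $\HH'\cap M=\HH$. Then every pseudo-intersection $Z\in M'$ of the $A_\xi$ satisfies $Z\subseteq^*B$.
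\end{claim}

\begin{proof}
We have $I=\bigcup_k\{A\in I:Z\setminus k\subseteq A\}$, so one of these upsets is in $\HH'$. For this $k$ and any $n\in Z\setminus k$, the upset $\{A\in I:n\in A\}$ is in $\HH'\cap M=\HH$. It therefore contains $B\cup(A_0\setminus(n+1))$, and so $n\in B$.
\end{proof}

\section{Prime filters survive successor steps}\label{s:succ}

We need two kinds of steps. The first adds a pseudo-intersection, and we are free to modify the forcing over $N$. The second must add a real which dominates all of $N$.

\begin{defn}
A poset $Q$ is \emph{stemmed} if each $q\in Q$ has a hereditarily finite \emph{stem} $\st(q)$, and any two conditions with the same stem have a common extension with that stem. If $Q\in M$ is stemmed and $\dot\KK\in M$ is a $Q$-name for an upset, put
\[ \dot\KK[j]=\{A\in I:\text{ some condition with stem $j$ forces } A\in\dot\KK\}. \]
\end{defn}

Stemmed posets are $\sigma$-centered. Each $\dot\KK[j]$ is an upset in $M$, and
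\begin{equation}\label{e:meet}
(\dot\KK\cap\dot\KK')[j]=\dot\KK[j]\cap\dot\KK'[j].
\end{equation}

\begin{defn}\label{d:carry}
Let $\HH\in N$ be a prime filter over $M$, and let $Q\lessdot_MQ'$. The pair $(Q,Q')$ \emph{carries} $\HH$ if there is a $Q'$-name $\HH'$ such that:
\begin{enumerate}
\item[(a)] $\HH'$ is forced to be a prime filter over $M[G]$;
\item[(b)] it is forced that $\HH'\cap M=\HH$;
\item[(c)] if $c\in M$ maps a large set into $Q$, then some condition of $Q'$ forces $\{A\in\dom c:c(A)\in G\}$ to be large.
\end{enumerate}
\end{defn}

If $Q$ is trivial, any $(Q,Q')$ carries $\HH$, with $\HH'=\HH$.

\subsection{Stemmed posets}

\begin{lemma}\label{l:stem}
Let $\HH\in N$ be a prime filter over $M$, and let $Q\in M$ be stemmed. There is a stemmed $Q'\in N$ of size at most $|Q|^{\aleph_1}$, with stem function extending that of $Q$, such that $Q\lessdot_MQ'$ and $(Q,Q')$ carries $\HH$.
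\end{lemma}

\begin{proof}
Let $Q'$ consist of the pairs $(q,\dot\KK)$, where $q\in Q$, $\dot\KK\in M$ is a nice $Q$-name for an upset, and $\dot\KK[\st(q)]\in\HH$. Let $(q',\dot\KK')\leq(q,\dot\KK)$ if $q'\leq q$ and $\Vdash_Q\dot\KK'\subseteq\dot\KK$. Give $(q,\dot\KK)$ the stem of $q$. By \eqref{e:meet}, $Q'$ is stemmed. Identify $q$ with $(q,\check I)$; this preserves order and incompatibility. Let $\HH'$ consist of the upsets in $M[G]$ which include $\dot\KK^G$ for some $(q,\dot\KK)\in G'$.

The main point is the following. Suppose $(q,\dot\KK)\in Q'$, $D\in M$ is dense and open in $Q$, and $\langle\dot\KK_i:i<\omega\rangle\in M$ are names for upsets with $q\Vdash\dot\KK\subseteq\bigcup_i\dot\KK_i$. Each $A\in\dot\KK[\st(q)]$ is forced into $\dot\KK$ by some extension of $q$. So it belongs to one of the countably many upsets
\[ \{A:\text{ some } r\in D \text{ with } r\leq q \text{ and } \st(r)=j \text{ forces } A\in\dot\KK\cap\dot\KK_i\}. \]
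One of these is in $\HH$. For that $i$ and $j$, and any $r$ witnessing that it is nonempty, $(r,\dot\KK\cap\dot\KK_i)$ is a condition below $(q,\dot\KK)$ with $r\in D$.

Taking all $\dot\KK_i=\check I$ shows that $Q\lessdot_MQ'$. If a condition forces $\bigcup_i\dot\KK_i\in\HH'$, it has an extension $(q,\dot\KK)$ with $q\Vdash\dot\KK\subseteq\bigcup_i\dot\KK_i$, and the main point gives a further extension forcing some $\dot\KK_i$ into $\HH'$. This is \ref{d:prime}(3). Clause \ref{d:prime}(2) holds since $G'$ is directed, and \ref{d:prime}(1) will follow from (b).

For (b), if $\KK\in\HH$ then any $(q,\dot\KK)$ extends to $(q,\dot\KK\cap\check\KK)$, so $\KK\in\HH'$. Conversely, let $\KK\in\HH'\cap M$. There is $(q,\dot\KK)\in G'$ with $q\Vdash\dot\KK\subseteq\check\KK$. Then $\dot\KK[\st(q)]\subseteq\KK$, so $\KK\in\HH$.

For (c), let $\dot\KK$ name the upward closure of $\{A:c(A)\in G\}$. For some $j$ the set $\{A:\st(c(A))=j\}$ is large, and it is included in $\dot\KK[j]$. For any $q$ with stem $j$, the condition $(q,\dot\KK)$ is as required.
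\end{proof}

\subsection{Hechler forcing}

We use the tree version $\DD$. Conditions are pairs $(s,f)$ with $s\in{}^{<\omega}\omega$ and $f:{}^{<\omega}\omega\to\omega$. We put $(t,g)\leq(s,f)$ if $t\supseteq s$, $g\geq f$, and $t(i)\geq f(t\rstr i)$ for $|s|\leq i<|t|$. The stem of $(s,f)$ is $s$, and the generic real $d$ is dominating. As $\DD$ is a Suslin ccc forcing, $\DD^M\lessdot_M\DD^N$; see \cite{JS}.

The rank analysis of $\DD$ produces unions of length $\omega_1$, to which \ref{d:prime}(3) does not apply. We cut them down to countable length by means of the following property.

\begin{defn}\label{d:suslin}
A model has the \emph{Suslin property} if, whenever $S_\gamma\subseteq I$ is uncountable for each $\gamma<\omega_1$, there are $\gamma<\gamma'$, $A\in S_\gamma$ and $A'\in S_{\gamma'}$ with $A\subseteq A'$.
\end{defn}

\begin{claim}\label{c:suslin}
Let $P$ be $\TT_\alpha$ followed by a finite support iteration of stemmed posets. Then $V^P$ has the Suslin property.
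\end{claim}

\begin{proof}
The conditions $p$ such that $p\rstr\beta$ decides the stem of $p(\beta)$, for each $\beta\in\supp(p)$, are dense. We use only these. Let $\hat p$ be the finite function listing these stems together with the sets $a_z$ of the $\TT_\alpha$-part of $p$. Suppose $p,p'$ have the same height and $\hat p\cup\hat p'$ is a function. Then, working up through the supports, we find a common extension whose $\TT_\alpha$-part is the union of theirs.

Let $p$ force that each $\dot S_\gamma$ is uncountable. For $\gamma,\zeta<\omega_1$ choose $p_{\gamma,\zeta}\leq p$, an ordinal $\xi=\xi_{\gamma,\zeta}\geq\zeta$ in its domain, and a subset $w$ of its height $n$, such that
\[ p_{\gamma,\zeta}\Vdash w\cup(A_\xi\setminus n)\in\dot S_\gamma. \]
For each $\gamma$, restrict to an uncountable set of $\zeta$ on which $(n,w)$ is constant and the functions $\hat p_{\gamma,\zeta}$ form a $\Delta$-system with root a function $\rho_\gamma$. By the $\Delta$-system lemma again, there are $\gamma<\gamma'$ with the same $(n,w)$ such that $\rho_\gamma\cup\rho_{\gamma'}$ is a function.

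Choose $\zeta'$ so that the non-root part of $\hat p_{\gamma',\zeta'}$ avoids $\dom\rho_\gamma$. Then choose $\zeta$ so that $\xi_{\gamma,\zeta}>\xi_{\gamma',\zeta'}$ and the non-root part of $\hat p_{\gamma,\zeta}$ avoids $\dom\hat p_{\gamma',\zeta'}$. The common extension of these two conditions has height $n$, so it forces $A_{\xi_{\gamma,\zeta}}\setminus n\subseteq A_{\xi_{\gamma',\zeta'}}$, as required.
\end{proof}

\begin{lemma}\label{l:hechler}
If $M$ has the Suslin property, then $(\DD^M,\DD^N)$ carries every prime filter $\HH\in N$ over $M$.
\end{lemma}

\begin{proof}
Let $\HH'$ consist of the upsets in $M[G]$ which include $\dot\KK^G$ for some $\dot\KK\in M$ such that $\dot\KK[d\rstr n]\in\HH$ for almost all $n$. By \eqref{e:meet}, this satisfies \ref{d:prime}(2).

For (b), clearly $\HH\subseteq\HH'$. Suppose $\KK\in M$ and $q\in G$ forces $\dot\KK\subseteq\check\KK$, with $\dot\KK$ as in the definition. For large $n$, the condition $q$ has an extension with stem $d\rstr n$. Hence $\dot\KK[d\rstr n]\subseteq\KK$, and $\KK\in\HH$.

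Next observe that $\dot\KK[t]\subseteq\bigcup_{k}\bigcap_{m\geq k}\dot\KK[t^\frown m]$. So if $\dot\KK[t]\in\HH$, then $\dot\KK[t^\frown m]\in\HH$ for almost all $m$. Applying this at every node, in $N$, we get:
\begin{equation}\label{e:persist}
\text{if $\dot\KK[t]\in\HH$, some condition of $\DD^N$ with stem $t$ forces $\dot\KK^G\in\HH'$.}
\end{equation}
Now (c) follows as in Lemma \ref{l:stem}.

It remains to prove \ref{d:prime}(3). Let $\langle\dot\KK_i:i<\omega\rangle\in M$ be names for upsets. Working in $M$, define a rank for $A\in I$ and $t\in{}^{<\omega}\omega$. Let $\rk_A(t)=0$ if $A\in\bigcup_i\dot\KK_i[t]$. Otherwise let $\rk_A(t)$ be the least $\gamma$, if there is one, such that $\rk_A(t^\frown m)<\gamma$ for infinitely many $m$. The sets $\RR^\gamma_t=\{A:\rk_A(t)\leq\gamma\}$ are upsets. For fixed $A$, the ranks which are attained form a countable initial segment of $\omega_1$.

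\smallskip
\noindent\emph{Subclaim. There is $\gamma_*<\omega_1$ which bounds all the ranks that are defined.}

If not, then for each $\gamma<\omega_1$, uncountably many $A$ attain the rank $\gamma$. So there is $t_\gamma$ such that $S_\gamma=\{A:\rk_A(t_\gamma)=\gamma\}$ is uncountable. For uncountably many $\gamma$, the node $t_\gamma$ is a fixed $t$. Among these, the Suslin property gives $\gamma<\gamma'$ and $A\subseteq A'$ with $\rk_A(t)=\gamma$ and $\rk_{A'}(t)=\gamma'$. This is impossible, as $\RR^\gamma_t$ is an upset. The subclaim is proved.
\smallskip

Suppose $(s,f)\in\DD^N$ forces $\bigcup_i\dot\KK_i\in\HH'$. Extending it, we may assume there is $\dot\KK\in M$ such that $\dot\KK[s]\in\HH$ and some condition of $\DD^M$ with stem $s$ forces $\dot\KK\subseteq\bigcup_i\dot\KK_i$.

For every $A\in\dot\KK[s]$, the rank $\rk_A(s)$ is defined. Indeed, if a node has no rank then almost all of its immediate successors have none. So if $s$ had no rank, there would be $(s,g)\in\DD^M$ none of whose extensions has a stem of rank $0$. This condition would force $A\notin\bigcup_i\dot\KK_i$, while another with the same stem forces the opposite. Thus $\dot\KK[s]\subseteq\RR^{\gamma_*}_s$, and $\RR^{\gamma_*}_s\in\HH$.

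Let $\gamma$ be least such that $\RR^\gamma_t\in\HH$ for the stem $t$ of some extension of $(s,f)$, and fix such a $t$. We have
\[ \RR^\gamma_t\subseteq\bigcup_{i<\omega}\dot\KK_i[t]\ \cup\bigcup_{m\geq f(t)}\ \bigcup_{\gamma'<\gamma}\RR^{\gamma'}_{t^\frown m}. \]
The right side is a countable union of upsets, formed in $M$, so one of its terms is in $\HH$. By minimality of $\gamma$, it is some $\dot\KK_i[t]$. By \eqref{e:persist}, an extension of $(s,f)$ with stem $t$ forces $\dot\KK_i^G\in\HH'$.
\end{proof}

\section{Prime filters survive limit steps}\label{s:limit}

We first recall the basic fact about parallel iterations.

\begin{fact}[\cite{BS}, \cite{BF}]\label{f:matrix}
Let $\langle P_\beta,\dot Q_\beta\rangle$ and $\langle P'_\beta,\dot Q'_\beta\rangle$ be finite support iterations with initial posets $P_0\lessdot P'_0$. If $P_\beta\lessdot P'_\beta$ and $P'_\beta$ forces $\dot Q_\beta\lessdot_{V^{P_\beta}}\dot Q'_\beta$, then $P_{\beta+1}\lessdot P'_{\beta+1}$. If this holds for all $\beta$ below a limit ordinal $\delta$, then $P_\delta\lessdot P'_\delta$.
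\end{fact}

\begin{conv}
In this section we fix two such ccc iterations. Their generic filters are $G_\beta=G'_\beta\cap P_\beta$ and $G'_\beta$, and we write $M_\beta=V[G_\beta]$, $N_\beta=V[G'_\beta]$. For $\gamma\leq\beta$, the quotient $P_\beta/G_\gamma$ is $\{p\in P_\beta:p\rstr\gamma\in G_\gamma\}$. As usual, $p(\beta)$ is forced by the trivial condition to be in $\dot Q_\beta$. So two members of $P_\beta/G_\gamma$ whose supports are disjoint above $\gamma$ have a common extension in the quotient, whose support above $\gamma$ is the union of theirs.
\end{conv}

\begin{defn}\label{d:coh}
A sequence of $P'_\beta$-names $\HH_\beta$ is \emph{coherent} if the following are forced for all indices $\gamma\leq\beta$.
\begin{enumerate}
\item[(i)] $\HH_\beta$ is a prime filter over $M_\beta$.
\item[(ii)] $\HH_\beta\cap M_\gamma=\HH_\gamma$.
\item[(iii)] In $N_\gamma$: if $c\in M_\gamma$ maps a large set into $P_\beta/G_\gamma$, then some condition of $P'_\beta/G'_\gamma$ forces $\{A\in\dom c:c(A)\in G_\beta\}$ to be large.
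\end{enumerate}
\end{defn}

By (ii), the words large and small do not depend on the stage. A coherent sequence with last term $\HH_\beta$ extends by one step whenever $(Q_\beta,Q'_\beta)$ is forced to carry $\HH_\beta$. For (iii), apply the hypothesis to $A\mapsto c(A)\rstr\beta$, and then apply \ref{d:carry}(c) to the last coordinates.

\begin{lemma}\label{l:limit}
If $\delta$ is a limit ordinal, every coherent $\langle\HH_\beta:\beta<\delta\rangle$ extends to a coherent $\langle\HH_\beta:\beta\leq\delta\rangle$.
\end{lemma}

\begin{proof}
For $\gamma<\delta$, call $(\gamma,c)$ \emph{spread} if $c\in M_\gamma$ maps a large set into $P_\delta/G_\gamma$ and, for every $\beta\in[\gamma,\delta)$, the set
\[ \{A\in\dom c:\supp(c(A))\cap[\gamma,\beta)\neq\emptyset\} \]
is small. This notion is defined in $N_\gamma$. Put $S_c=\{A\in\dom c:c(A)\in G_\delta\}$. Let $\HH_\delta$ consist of the upsets in $M_\delta$ which include $S_c$ for some spread $(\gamma,c)$.

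If we remove the displayed small set from the domain of $c$, we obtain a function $c^\beta$ such that $(\beta,c^\beta)$ is spread and $S_{c^\beta}\subseteq S_c$. So we may always increase $\gamma$.

\smallskip
\noindent\emph{Step 1: clause $(ii)$.} Using trivial conditions, $\HH_\gamma\subseteq\HH_\delta$. Conversely, let $\KK\in\HH_\delta\cap M_\gamma$, witnessed by $(\beta,c)$ with $\beta\geq\gamma$. Some $r\in G_\delta$ forces over $M_\beta$ that $S_c\subseteq\KK$. Choose $\beta'\in[\beta,\delta)$ with $r\in P_{\beta'}$. For every $A\in\dom c^{\beta'}$, the condition $c(A)$ is compatible with $r$ in $P_\delta/G_\beta$, so $A\in\KK$. Thus $\KK$ includes a large set, and $\KK\in\HH_\beta\cap M_\gamma=\HH_\gamma$. In particular \ref{d:prime}(1) holds.

\smallskip
\noindent\emph{Step 2: intersections.} Let $(\gamma,c)$ and $(\gamma,c')$ be spread. Shrinking the domains to large subsets, we may assume that the supports above $\gamma$ have a constant size $n$ for $c$ and a constant size $n'$ for $c'$. For $k<n$, the function sending $A$ to the $k$th element of $\supp(c(A))\setminus\gamma$ has small fibres. By $nn'$ applications of Claim \ref{c:ulam}, we may therefore assume that $\supp(c(A))$ and $\supp(c'(A'))$ are disjoint above $\gamma$ for all $A\in\dom c$ and $A'\in\dom c'$.

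The set of unions $A\cup A'$ is large. Working in $M_\gamma$, choose a representation of each such union, and let $c''(A\cup A')$ be a common extension of $c(A)$ and $c'(A')$ whose support above $\gamma$ is the union of theirs. If this support meets $[\gamma,\beta)$, then $A\cup A'$ includes a member of one of two small sets. Hence $(\gamma,c'')$ is spread. Any upset which includes $S_c$ or $S_{c'}$ includes $S_{c''}$. This proves \ref{d:prime}(2).

\smallskip
\noindent\emph{Step 3: clause $(iii)$.} Work in $N_\gamma$, with $\gamma<\delta$, and let $c$ be given. For $\beta\in[\gamma,\delta)$ and $n<\omega$, consider the following set, which belongs to $M_\beta$:
\[ S(\beta,n)=\{A\in\dom c: c(A)\rstr\beta\in G_\beta,\ |\supp(c(A))\setminus\beta|\leq n\}. \]
Some $S(\gamma,n)$ is large. Let $n$ be least such that, for some $\beta$, some $p'\in P'_\beta/G'_\gamma$ forces $S(\beta,n)$ to be large.

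Then $p'$ forces that $(\beta,c\rstr S(\beta,n))$ is spread. Otherwise, in some $N_\beta$ with $p'\in G'_\beta$, there is $\beta'<\delta$ such that the set of $A\in S(\beta,n)$ for which $\supp(c(A))$ meets $[\beta,\beta')$ is large. In particular $n>0$. By (iii) for $\beta\leq\beta'$, some condition forces that $c(A)\rstr\beta'\in G_{\beta'}$ for a large set of these $A$. They all lie in $S(\beta',n-1)$, contradicting the choice of $n$. So $p'$ is as required.

\smallskip
\noindent\emph{Step 4: primeness.} Let $\dot\KK_i$ be $P_\delta$-names for upsets, and let $p'\in P'_\delta$ force $\bigcup_i\dot\KK_i\in\HH_\delta$. Take a generic filter containing $p'$. There are a spread $(\gamma,c)$ and $r\in G_\delta$ such that $r$ forces $S_c\subseteq\bigcup_i\dot\KK_i$ over $M_\gamma$. Increasing $\gamma$, we may assume $p'\in G'_\gamma$ and $r\in G_\gamma$.

In $M_\gamma$ choose, for each $A\in\dom c$, a number $i(A)$ and a condition $c^*(A)\leq c(A)$ in $P_\delta/G_\gamma$ forcing $A\in\dot\KK_{i(A)}$. On some large set, $i(A)$ has a constant value $i$. By Step 3, some condition of $P'_\delta/G'_\gamma$ forces $\dot\KK_i\in\HH_\delta$. Since $p'\in G'_\gamma$, some extension of $p'$ forces this. By density \ref{d:prime}(3) holds, which completes the proof.
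\end{proof}

\section{$\lr=\xp<\xb$ is consistent}\label{s:main}

We can now assemble the construction.

\begin{central}\label{t:main}
Let $\aleph_2\leq\lambda<\theta$ be regular, with $\theta^{<\lambda}=\theta$. There is a ccc poset which forces the following.
\begin{enumerate}
\item $\xp=\xt=\lambda$ and $\xb=\xc=\theta$.
\item There are a strictly decreasing $\langle A_\xi:\xi<\omega_1\rangle$ and a strictly increasing $\langle B_\alpha:\alpha<\lambda\rangle$, with $B_\alpha\subseteq^*A_\xi$ for all $\alpha,\xi$, such that every pseudo-intersection of the $A_\xi$ is almost included in some $B_\alpha$.
\item $\lr=\xd^*=\lcf(\aleph_1)=\lambda$.
\end{enumerate}
\end{central}

\begin{proof}
For $\alpha<\lambda$ we build finite support iterations $\langle P_{\alpha,\beta},\dot Q_{\alpha,\beta}:\beta<\theta\rangle$ of stemmed posets, with limits $P_{\alpha,\theta}$, starting from $P_{\alpha,0}=\TT_\alpha$. Write $V_{\alpha,\beta}$ for the corresponding extensions. By induction on $\beta$ we ensure that:
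\begin{itemize}
\item $P_{\alpha,\beta}\lessdot P_{\alpha',\beta}$ for $\alpha<\alpha'<\lambda$;
\item for each $\alpha$, the iterations numbered $\alpha$ and $\alpha+1$ have a coherent sequence $\langle\HH_{\alpha,\gamma}:\gamma\leq\beta\rangle$, where $\HH_{\alpha,0}$ is the filter of Lemma \ref{l:start}.
\end{itemize}
At limit $\beta$, use Fact \ref{f:matrix} and Lemma \ref{l:limit}. Given stage $\beta$, we define the iterands as follows.

\smallskip
\noindent\emph{Case 1: $\beta$ is even.} Let $Q_{\alpha,\beta}$ be $\DD$ as computed in $V_{\alpha,\beta}$. This model has the Suslin property by Claim \ref{c:suslin}. So by Lemma \ref{l:hechler}, the pair $(Q_{\alpha,\beta},Q_{\alpha+1,\beta})$ carries $\HH_{\alpha,\beta}$. The generic real is the same for all $\alpha$, and it dominates every $V_{\alpha,\beta}$.

\smallskip
\noindent\emph{Case 2: $\beta$ is odd.} A bookkeeping function gives $\alpha_\beta<\lambda$ and a $P_{\alpha_\beta,\beta}$-name for a decreasing sequence of infinite sets, of length less than $\lambda$.
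\begin{itemize}
\item For $\alpha<\alpha_\beta$, let $Q_{\alpha,\beta}$ be trivial.
\item For $\alpha=\alpha_\beta$, let it be Mathias forcing for the filter generated by the sequence and the cofinite sets. This poset is stemmed and adds a pseudo-intersection of the sequence.
\item For $\alpha\geq\alpha_\beta$, obtain $Q_{\alpha+1,\beta}$ from $Q_{\alpha,\beta}$ and $\HH_{\alpha,\beta}$ by Lemma \ref{l:stem}.
\item At limit $\alpha>\alpha_\beta$, let $Q_{\alpha,\beta}$ be the union of the earlier posets. It is stemmed.
\end{itemize}
By induction on $\alpha'$ we have $Q_{\alpha,\beta}\lessdot_{V_{\alpha,\beta}}Q_{\alpha',\beta}$ for $\alpha<\alpha'$. At a limit $\alpha'$ this holds because each condition belongs to an earlier poset. Each pair $(Q_{\alpha,\beta},Q_{\alpha+1,\beta})$ carries $\HH_{\alpha,\beta}$. So in both cases the induction continues.

\smallskip
Since $\theta^{<\lambda}=\theta$, all these posets may be taken of size at most $\theta$. We can therefore arrange that, for every $\alpha<\lambda$ and $\gamma<\theta$, every nice $P_{\alpha,\gamma}$-name for a decreasing sequence of infinite sets of length less than $\lambda$ is treated at some odd $\beta\geq\gamma$ with $\alpha_\beta=\alpha$.

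Let $P=\bigcup_{\alpha<\lambda}P_{\alpha,\theta}$. Each $P_{\alpha,\theta}$ is a complete suborder of $P$. As $\lambda$ is regular and greater than $\aleph_1$, the poset $P$ is ccc. By the ccc and the regularity of $\lambda$ and $\theta$, every sequence of fewer than $\lambda$ reals in $V^P$ belongs to some $V_{\alpha,\beta}$ with $\alpha<\lambda$ and $\beta<\theta$. Now work in $V^P$.

Counting names gives $\xc\leq\theta$. Given fewer than $\theta$ functions, there is an even $\beta<\theta$ such that each of them lies in $V_{\alpha,\beta}$ for some $\alpha$. The real added in Case 1 at stage $\beta$ dominates them all. So $\xb=\xc=\theta$.

Case 2 gives $\xt\geq\lambda$. By the theorem of Malliaris and Shelah that $\xp=\xt$ \cite{MS}, also $\xp\geq\lambda$.

If $Z$ is a pseudo-intersection of the $A_\xi$, then $Z\in V_{\alpha,\beta}$ for some $\alpha$ and $\beta$. Claim \ref{c:capture}, applied to $\HH_{\alpha,\beta}$, gives $Z\subseteq^*B_\alpha$. This proves (2).

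Finally let $H=\{B_{\alpha+1}\setminus B_\alpha:\alpha<\lambda\}$. Every $A_\xi$ is $H$-thick, but by (2) no pseudo-intersection of the $A_\xi$ is. By Claim \ref{c:lr},
\[ \lambda\leq\xp\leq\lr\leq\xd^*\leq\lcf(\aleph_1)\leq\lambda. \]
This proves (1) and (3).
\end{proof}

\begin{concl}
If ZFC is consistent, then Problem \ref{p:1} and both parts of Problem \ref{p:2} have consistently negative answers. Under the hypothesis $\xp=\aleph_2<\xb$, the answer to Problem \ref{p:1} is independent of ZFC.
\end{concl}

\begin{proof}
Apply Theorem \ref{t:main} over a model of GCH with $\lambda=\aleph_2$ and $\theta=\aleph_3$, recalling that $\xb\leq\xd$. For the other direction, use Conclusion \ref{c:ma} and the remark following it.
\end{proof}

We close by returning to the setting of \cite{MS}. There it is shown that the ultrapower of $(\omega,<)$ by a generic ultrafilter for $([\omega]^{\aleph_0},\subseteq^*)$ has no cut with both cofinalities infinite and below $\xt$. In our model a single pair of sequences witnesses, for every generic ultrafilter, that the bound is attained by an asymmetric cut with uncountable sides.

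\begin{cor}
In the model of Theorem \ref{t:main} there are an increasing $\langle g_\alpha:\alpha<\xt\rangle$ and a decreasing $\langle f_\xi:\xi<\omega_1\rangle$ in $({}^\omega\omega,<^*)$, with $g_\alpha<^*f_\xi$ for all $\alpha,\xi$, between which no function can be interpolated on any infinite set. They therefore represent a $(\xt,\aleph_1)$-cut in every such generic ultrapower.
\end{cor}

\begin{proof}
As $\lambda<\xb$, there is a partition into intervals $J_n$ such that each $B_{\alpha+1}\setminus B_\alpha$ and each $A_\xi\setminus A_{\xi+1}$ meets almost all of them. Let $g_\alpha(n)=|B_\alpha\cap J_n|$ and $f_\xi(n)=|A_\xi\cap J_n|$. Suppose $X$ is infinite and, for all $\alpha,\xi$, we have $g_\alpha(n)\leq f(n)\leq f_\xi(n)$ for almost all $n\in X$.

Take $X'$ and $\CC_n$ from Claim \ref{c:tops}. For large $n\in X'$ let $Z_n$ be the smallest member of $\CC_n$ with at least $f(n)$ elements. For each $\xi$ we have $Z_n\subseteq A_\xi$ for almost all $n\in X'$. By Theorem \ref{t:main}(2), $\bigcup_nZ_n\subseteq^*B_\alpha$ for some $\alpha$. Then $f(n)\leq g_\alpha(n)<g_{\alpha+1}(n)$ for almost all $n\in X'$, a contradiction.

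For the last sentence, a condition $X$ forcing that $f$ fills the cut would give such an interpolation on $X$.
\end{proof}

\end{document}
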